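\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\Pref}{\mathit{Pref}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\boldsymbol{\varepsilon}}
\newcommand{\bzero}{\mathbf{0}}

\title[Bounded Reachability is Decidable by Counting]{Bounded Reachability in FIFO Machines\\ is Decidable by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{FIFO machines, reachability, bounded languages, vector addition systems}

\begin{document}

\begin{abstract}
Bollig, Finkel and Suresh proved that rational reachability is decidable for FIFO machines when the word sent through each channel is confined to a regular bounded language. We give a short new proof. The target is first replaced by a phase that empties the channels. It then suffices to check that the word received from each channel equals the word sent, and that receives never outnumber sends. For bounded languages, both checks amount to counting, so a finite automaton built from the instance can be read directly as a vector addition system with states. No normal form, zero test, decoding of counter values or semi-linear set is involved. We also deduce that the problem is NP-complete for one channel, and we settle two open questions on output-bounded runs.
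\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Context.}
A FIFO machine is a finite automaton that writes to and reads from unbounded queues, called channels. It is a standard model of asynchronous protocols, but it has the power of a Turing machine \cite{BZ83}. Verification algorithms must therefore restrict either the machine or the runs they explore.

\medskip\noindent\textbf{Reachability in FIFO machines.}
Reachability becomes decidable when messages may be lost \cite{AJ96}, when two processes communicate in half-duplex mode \cite{CF05}, or when runs can be scheduled with channels of bounded size \cite{GKM07}. It is NP-complete for flat machines \cite{EGM12,FP20}.

\medskip\noindent\textbf{Input-bounded FIFO machines.}
Another restriction asks that the word sent through each channel lie in a set $w_1^*\cdots w_n^*$. Early work treated monogeneous nets \cite{MF85}, linear nets \cite{CF87}, deadlock when each $w_i$ is a letter \cite{GGLR87}, and unboundedness \cite{JJ93}. Bollig, Finkel and Suresh \cite{BFS22} proved the general theorem: under this restriction, one can decide whether a control state is reachable with channel contents in a given rational relation. They returned to boundedness and termination in \cite{BFS24}, but we know of no other proof of the reachability theorem.

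The proof in \cite{BFS22} tracks the channel contents along a run. It puts the machine in a normal form and builds a counter machine with restricted zero tests. Channel contents are decoded from the counter values and the last messages sent, and two inductions show that the machines simulate each other. The target is then translated into a semi-linear set. Finally, the zero tests and the semi-linear set are eliminated, which leaves a reachability question for a vector addition system with states (VASS).

\medskip\noindent\textbf{Contributions.}
\begin{itemize}
\item We prove the same theorem without representing channel contents at all. We empty the channels at the end of the run, and then compare the \emph{whole} word sent with the \emph{whole} word received. Two words of $w_1^*\cdots w_n^*$ with the same exponents are equal, so plain counters can make this comparison. Apart from closure properties of regular languages, we use only the decidability of VASS reachability. This cannot be avoided, since a FIFO machine with one letter per channel is a VASS.
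\item When the received words are bounded instead of the sent ones, we show that deadlock is decidable and rational reachability is not. Both questions were left open in \cite{BFS22}.
\item For a single channel, our reduction and a recent theorem on VASS with integer counters \cite{BCG26} lower the EXPTIME bound of \cite{BFS22} to NP, which is optimal.
\end{itemize}

Several ingredients are borrowed. Describing words of a bounded language by their exponents goes back to Ginsburg and Spanier \cite{GS64}. One counter per word $w_i$ is used in \cite{BFS22}. Our colours are a light version of the renaming of letters in that paper, which also postpones its zero tests to the end of the run. Checking a target configuration by reading it from the channels appears in \cite{FP20}, where it is credited to Sutre. Lemma~\ref{lem:fifo} is folklore; see \cite{HKZ17} for a study of queue actions through their projections. What is new is to empty the channels \emph{before} passing to counters, so that Lemma~\ref{lem:fifo} can replace the step-by-step simulation.

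\medskip\noindent\textbf{Plan.}
Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:main} contains the whole proof of the main theorem. The remaining sections draw consequences: deadlock, unboundedness and termination in Section~\ref{sec:variants}, output-bounded runs in Section~\ref{sec:ob}, and a single channel in Section~\ref{sec:single}. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prel}

\subsection*{Words and Languages}
We write $\varepsilon$ for the empty word, $|u|$ for the length of $u$, and $\Pref(L)$ for the set of prefixes of words of $L$. Regular languages are given by nondeterministic finite automata. We allow $\varepsilon$-moves, so we may assume one initial and one final state. Regular languages are effectively closed under intersection, concatenation, morphisms and inverse morphisms.

A language $L$ is \emph{bounded} over a tuple $(w_1,\dots,w_n)$ of non-empty words if $L\subseteq w_1^*\cdots w_n^*$. As in \cite{BFS22}, a bounded language comes with its tuple. The words $w_i$ may share letters, and factorizations need not be unique.

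\subsection*{FIFO Machines}
Let $\Ch$ be a finite set of channels, with pairwise disjoint finite message alphabets $\Sigma_c$. The set $A$ of \emph{actions} consists of the sends $c!a$ and the receives $c?a$, for $c\in\Ch$ and $a\in\Sigma_c$. For $\sigma\in A^*$, let $\sigma_{c!}$ be the word of messages that $\sigma$ sends on $c$, and $\sigma_{c?}$ the word of messages that it receives from $c$. Both projections are morphisms.

\emph{Channel contents} are tuples $\bw\in\prod_c\Sigma_c^*$, and $\be$ is the tuple of empty words. The action $c!a$ appends $a$ to $\bw_c$. The action $c?a$ is possible only if $\bw_c$ begins with $a$, and it removes that letter. We write $\bv\xRightarrow{\sigma}\bw$ if $\sigma$ can be performed from $\bv$ and yields $\bw$. A word $\sigma$ is \emph{complete} if $\be\xRightarrow{\sigma}\be$.

\begin{defi}
A \emph{FIFO machine} $M$ over these channels consists of a finite set $Q$ of control states, an initial state $q_0\in Q$, and transitions $T\subseteq Q\times A\times Q$. A configuration $(q,\bw)$ is \emph{reached by} $\sigma\in A^*$ if $\sigma$ labels a path from $q_0$ to $q$ in the graph $(Q,T)$ and $\be\xRightarrow{\sigma}\bw$.
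\end{defi}

\subsection*{Counter Machines}
A \emph{VASS} is a finite graph whose edges carry vectors of $\mathbb{Z}^d$. A run follows edges and adds their vectors to $d$ counters, which must remain non-negative. Reachability between two configurations of a VASS is decidable \cite{May84,Kos82}.

We use this result in the following form. Given a morphism $\delta\colon\Gamma^*\to(\mathbb{Z}^d,+)$, call $\tau\in\Gamma^*$ \emph{balanced} if $\delta(\tau)=\bzero$ and $\delta(\pi)\ge\bzero$ for every prefix $\pi$ of $\tau$.

\begin{thm}[\cite{May84,Kos82}]\label{thm:vass}
Given $\delta$ and a regular language over $\Gamma$, one can decide whether the language contains a balanced word.
\end{thm}

Indeed, replace each label $\gamma$ of the automaton by $\delta(\gamma)$. The question is whether the resulting VASS has a run from the initial to the final state that starts and ends with all counters at $0$.

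\section{The Input-Bounded Rational-Reachability Problem}\label{sec:main}

Let $\Theta=\prod_c(\Sigma_c\cup\{\varepsilon\})$, viewed as a finite alphabet. For $\theta\in\Theta^*$, let $[\theta]\in\prod_c\Sigma_c^*$ be the componentwise concatenation of its letters. A relation $\RR\subseteq\prod_c\Sigma_c^*$ is \emph{rational} if $\RR=\{[\theta]\mid\theta\in R\}$ for a regular language $R\subseteq\Theta^*$. It is given by an automaton for $R$.

For a tuple $\LL=(L_c)_{c\in\Ch}$ of languages $L_c\subseteq\Sigma_c^*$, we put
\[
\LL_!=\{\sigma\in A^*\mid \sigma_{c!}\in L_c\text{ for all }c\}.
\]

\begin{defi}
An instance of \emph{input-bounded (IB) rational reachability} consists of a FIFO machine $M$, a control state $q$, a rational relation $\RR$, and a tuple $\LL$ of non-empty regular languages, where $L_c$ is bounded over $(w_{c,1},\dots,w_{c,n_c})$. It is \emph{positive} if some $(q,\bw)$ with $\bw\in\RR$ is reached by a word of $\LL_!$.
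\end{defi}

\begin{thm}[\cite{BFS22}]\label{thm:main}
One can decide whether an instance of IB rational reachability is positive.
\end{thm}

Fix an instance. We restate the FIFO discipline in terms of projections, remove the target, and then count.

\subsection*{The FIFO Discipline}

\begin{lem}\label{lem:fifo}
We have $\be\xRightarrow{\sigma}\bw$ if and only if, for every channel $c$,
\begin{enumerate}
\item[(F1)] $\sigma_{c!}=\sigma_{c?}\,\bw_c$, and
\item[(F2)] $|\pi_{c?}|\le|\pi_{c!}|$ for every prefix $\pi$ of $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Every action preserves the equation ``sent $=$ received $\cdot$ contents''. That is,
\begin{equation}\label{eq:inv}
\be\xRightarrow{\pi}\bv\quad\text{implies}\quad \pi_{c!}=\pi_{c?}\,\bv_c\ \text{ for all }c.
\end{equation}
Applied to $\sigma$ and its prefixes, this shows that (F1) and (F2) are necessary.

Conversely, assume (F1) and (F2). Let $\pi\beta$ be a prefix of $\sigma$ with $\beta\in A$ and $\be\xRightarrow{\pi}\bv$. We show that $\beta$ is possible from $\bv$. This is clear for a send, so let $\beta=c?a$. By (F1), the word $\pi_{c?}\,a$ is a prefix of $\sigma_{c!}$. So is $\pi_{c!}=\pi_{c?}\,\bv_c$, which is at least as long by (F2) for $\pi\beta$. Hence $\bv_c$ begins with $a$. By induction, all of $\sigma$ can be performed. The result is $\bw$ by \eqref{eq:inv} and (F1).
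\end{proof}

\subsection*{Emptying the Channels}
Let $P$ be the regular language of words of $\LL_!$ that label a path from $q_0$ to $q$. Let $g\colon\Theta^*\to A^*$ be the morphism that maps a letter $(a_c)_c$ to the sequence of all receives $c?a_c$ with $a_c\ne\varepsilon$, in some fixed order of the channels. We define the regular language
\[
K=P\cdot g(R).
\]
Since $g$ produces no sends, $K\subseteq\LL_!$.

\begin{lem}\label{lem:drain}
The instance is positive if and only if $K$ contains a complete word.
\end{lem}

\begin{proof}
The word $g(\theta)$ consists of receives only, and it reads the $c$-component of $[\theta]$ from each channel $c$. Thus $\bv\xRightarrow{g(\theta)}\be$ holds exactly for $\bv=[\theta]$. So, for $\sigma\in P$ and $\theta\in R$, the word $\sigma\,g(\theta)$ is complete if and only if $\sigma$ reaches $(q,[\theta])$.
\end{proof}

\subsection*{Reduction to a Counter Machine}
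A \emph{coloured message} of channel $c$ is a pair $(a,i)$ with $a\in\Sigma_c$ and $1\le i\le n_c$. Let $\hat A$ be the set of sends and receives of coloured messages, with projections defined as before. The morphism $h$ erases colours, from messages and from actions. We write $|u|_i$ for the number of letters of colour $i$ in $u$.

Let $\hat w_{c,i}$ be the word $w_{c,i}$ with every letter given colour $i$, and put
\[
B_c=\hat w_{c,1}^{\,*}\cdots\hat w_{c,n_c}^{\,*}.
\]
Then $L_c\subseteq h(B_c)$. The exponent of $\hat w_{c,i}$ in a word $u\in B_c$ is $|u|_i/|w_{c,i}|$, so
\begin{equation}\label{eq:det}
\text{a word $u\in B_c$ is determined by the numbers } |u|_1,\dots,|u|_{n_c}.
\end{equation}

We use one counter $(c,i)$ for each channel and colour. A send of colour $i$ on $c$ increments it, and a receive of colour $i$ from $c$ decrements it. In other words, we consider the morphism $\delta$ on $\hat A^*$ with components
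\[
\delta_{c,i}(\tau)=|\tau_{c!}|_i-|\tau_{c?}|_i .
\]
Finally, we let
\[
\hat K=\{\tau\in\hat A^*\mid h(\tau)\in K,\text{ and }\tau_{c!}\in B_c\text{ and }\tau_{c?}\in B_c\text{ for all }c\}.
\]

\begin{prop}\label{prop:count}
Let $K\subseteq A^*$ be any language whose complete words lie in $\LL_!$. The complete words of $K$ are exactly the words $h(\tau)$ with $\tau\in\hat K$ balanced.
\end{prop}

\begin{proof}
Let $\tau\in\hat K$ be balanced. For each $c$, the words $\tau_{c!}$ and $\tau_{c?}$ lie in $B_c$. They have equally many letters of each colour because $\delta(\tau)=\bzero$. By \eqref{eq:det} they are equal, so $h(\tau)$ satisfies (F1) with $\bw=\be$. It also satisfies (F2), since every prefix $\pi$ of $\tau$ has
\[
|\pi_{c!}|-|\pi_{c?}|=\sum_i\delta_{c,i}(\pi)\ge0 .
\]
By Lemma~\ref{lem:fifo}, the word $h(\tau)\in K$ is complete.

Conversely, let $\sigma\in K$ be complete. Then $\sigma_{c?}=\sigma_{c!}\in L_c$ by (F1), so this word equals $h(u_c)$ for some $u_c\in B_c$. For all $c$ and $k$, give the $k$-th send and the $k$-th receive on $c$ the colour of the $k$-th letter of $u_c$. The resulting word $\tau$ has $h(\tau)=\sigma$ and $\tau_{c!}=\tau_{c?}=u_c$. Hence $\tau\in\hat K$ and $\delta(\tau)=\bzero$. If $\pi$ is a prefix of $\tau$, then $\pi_{c?}$ and $\pi_{c!}$ are prefixes of $u_c$. By (F2), the first is a prefix of the second, so $\delta(\pi)\ge\bzero$. Thus $\tau$ is balanced.
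\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:drain} and Proposition~\ref{prop:count}, the instance is positive if and only if $\hat K$ contains a balanced word. The language $\hat K$ is effectively regular, being a finite intersection of inverse morphic images of $K$ and of the $B_c$. Theorem~\ref{thm:vass} decides the question.
\end{proof}

\begin{exa}
Take one channel with the tuple $(ab,b)$, and write colours as subscripts. The complete word ${!a}\,{!b}\,{?a}\,{!b}\,{?b}\,{?b}$ receives the colouring
\[
{!a_1}\;{!b_1}\;{?a_1}\;{!b_2}\;{?b_1}\;{?b_2},
\]
with successive counter values $(1,0)$, $(2,0)$, $(1,0)$, $(1,1)$, $(0,1)$, $(0,0)$. The counters also allow ${!a_1}\,{!b_1}\,{!b_2}\,{?b_2}$, which violates the FIFO order. This does no harm. After $?b_2$, the definition of $\hat K$ permits no receive of colour $1$, so the first counter cannot return to $0$.
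\end{exa}

\section{Deadlock, Unboundedness and Termination}\label{sec:variants}

We now recover the other input-bounded decidability results of \cite{BFS22}.

A \emph{deadlock} is a configuration in which no transition can be taken. The problems \emph{IB reachability}, \emph{IB control-state reachability} and \emph{IB deadlock} ask whether a word of $\LL_!$ reaches, respectively, a given configuration, a given control state, or some deadlock.

\begin{cor}\label{cor:variants}
These three problems are decidable.
\end{cor}

\begin{proof}
We argue as in \cite{BFS22}. For the first two, let $\RR$ be a singleton or the full relation. For the third, $(q,\bw)$ is a deadlock exactly when no send leaves $q$ and no $\bw_c$ begins with a letter that $q$ can receive from $c$. For each $q$, these contents form a product of regular languages, which is a rational relation.
\end{proof}

\emph{IB unboundedness} asks whether the words of $\Pref(\LL_!)$ reach infinitely many configurations. \emph{IB termination} asks whether $M$ has no infinite run all of whose finite prefixes are labelled in $\Pref(\LL_!)$.

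For these two problems we quote a second result on VASS. Label the edges of a VASS by letters or $\varepsilon$, and consider the language of runs between two given configurations. The set of scattered subwords of this language is effectively regular \cite{HMW10}. In particular, one can decide whether the language is finite.

\begin{cor}
IB unboundedness and IB termination are decidable.
\end{cor}

\begin{proof}
As the $L_c$ are non-empty, $\Pref(\LL_!)=\LL'_!$ with $L'_c=\Pref(L_c)$. The language $L'_c$ is regular. It is bounded over the tuple of $L_c$ followed by the single letters of $w_{c,1}\cdots w_{c,n_c}$, in order. Apply the construction of Section~\ref{sec:main} to $\LL'$, with $R=\Theta^*$ and with the paths in $P$ allowed to end in any state.

Each letter-reading edge of the resulting VASS comes either from the automaton for $P$ or from the one for $g(R)$. Count the edges of each kind along an accepting run from $\bzero$ to $\bzero$. By the proof of Lemma~\ref{lem:drain} and by Proposition~\ref{prop:count}, the pairs of numbers so obtained are exactly the pairs $(|\sigma|,\sum_c|\bw_c|)$ such that $\sigma\in\Pref(\LL_!)$ reaches a configuration with contents $\bw$.

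Infinitely many configurations are reached if and only if the second number is unbounded. By K\H{o}nig's lemma, termination fails if and only if the first is unbounded. To decide either condition, label the relevant edges by a letter and all others by $\varepsilon$, and test the language for finiteness.
\end{proof}

\section{Output-Bounded Problems}\label{sec:ob}

The \emph{output-bounded (OB)} problems are defined like the IB ones, with $\LL_!$ replaced by
\[
\LL_?=\{\sigma\in A^*\mid\sigma_{c?}\in L_c\text{ for all }c\}.
\]
Messages that are never received are now unconstrained. A relation is \emph{recognizable} if it is a finite union of products of regular languages.

\begin{thm}
OB rational reachability is undecidable, even with two channels. It is decidable when the target is given as a recognizable relation. In particular, OB deadlock is decidable.
\end{thm}

\begin{proof}
Let $(u_j,v_j)_j$ be an instance of Post's correspondence problem with non-empty words over $\{0,1\}$, a problem that is undecidable \cite{Pos46}. Use two channels, each with its own copy of $\{0,1\}$, and two states $q_0\ne q$. For each $j$, add a path from $q_0$ to $q$ and a path from $q$ to $q$ that send $u_j$ on the first channel and $v_j$ on the second. There are no receives, so the constraint $L_c=0^*$ holds on every run. Equality of the two contents, up to the copying of letters, is a rational relation. The machine reaches $q$ with such contents exactly when the correspondence problem has a solution.

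For a recognizable target, we may assume $\RR=\prod_cR_c$ with all $R_c$ regular. Let $P'$ be the set of words of $\LL_?$ that label a path from $q_0$ to $q$. Let $K$ consist of the words $\sigma'$ obtained from some $\sigma\in P'$ by deleting, for each $c$, a final segment of the sends on $c$ that spells a word $\bw_c\in R_c$. This language is effectively regular: an automaton performs the deleted sends as $\varepsilon$-moves, checks them against $R_c$, and reads no send on $c$ after the first deletion on $c$.

We claim that $\be\xRightarrow{\sigma}\bw$ if and only if $\sigma'$ is complete. Condition (F1) for $\sigma$ and $\bw$ is equivalent to (F1) for $\sigma'$ and $\be$. Suppose it holds, and let $\pi'$ be what remains of a prefix $\pi$ of $\sigma$ after the deletions. Then
\[
|\pi'_{c!}|=\min(|\pi_{c!}|,|\sigma_{c?}|)
\qquad\text{and}\qquad
|\pi'_{c?}|=|\pi_{c?}|\le|\sigma_{c?}|.
\]
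So (F2) holds for $\sigma$ if and only if it holds for $\sigma'$, and Lemma~\ref{lem:fifo} gives the claim.

Whenever $\sigma$ reaches $(q,\bw)$, its last sends spell $\bw$, by (F1). Hence the instance is positive if and only if $K$ contains a complete word. Complete words of $K$ lie in $\LL_?$, and therefore in $\LL_!$. We conclude by Proposition~\ref{prop:count} and Theorem~\ref{thm:vass}. The deadlock targets in the proof of Corollary~\ref{cor:variants} are recognizable.
\end{proof}

\section{FIFO Machines with a Single Channel}\label{sec:single}

Consider VASS in which only $m$ counters must remain non-negative, while any number of further counters range over $\mathbb{Z}$. Bizi\`ere et al.\ \cite{BCG26} show that reachability for this model is in NP when $m=1$, and in the fast-growing complexity class $\mathcal{F}_{m+2}$ for each fixed $m\ge2$.

\begin{thm}
With one channel, IB reachability and IB rational reachability are NP-complete. With a fixed number $m\ge2$ of channels, they are in $\mathcal{F}_{m+2}$.
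\end{thm}

\begin{proof}
The first half of the proof of Proposition~\ref{prop:count} uses only that $\delta(\tau)=\bzero$ and that the sums $\sum_i\delta_{c,i}$ are non-negative on prefixes. Balanced words have both properties, so the proposition remains true with this weaker notion of balance. We may therefore let the counters $(c,i)$ range over $\mathbb{Z}$, and add one non-negative counter per channel to hold their sum.

For a fixed number of channels, the automaton for $\hat K$ is computed in polynomial time, since only a fixed number of products is taken. The upper bounds now follow from \cite{BCG26}. NP-hardness of IB reachability with one channel is proved in \cite[Section~7]{BFS22}.
\end{proof}

\section{Conclusion and Perspectives}\label{sec:concl}

Once a run is extended to empty its channels, the FIFO discipline is an equality of words together with an inequality of lengths. For bounded languages, a VASS checks both, and this proves the theorem of \cite{BFS22}. Table~\ref{tab} lists the further results.

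\begin{table}[h]
\caption{Results beyond the main theorem.}\label{tab}
\begin{tabular}{lll}
\toprule
Problem & In \cite{BFS22} & Here\\
\midrule
IB reachability, one channel & NP-hard, in EXPTIME & NP-complete\\
OB deadlock & open & decidable\\
OB rational reachability & open & undecidable\\
\bottomrule
\end{tabular}
\end{table}

We leave two questions open.
\begin{itemize}
\item What is the exact complexity of IB reachability for a fixed number $m\ge2$ of channels? Our integer counters are used in a fixed order, so the bound $\mathcal{F}_{m+2}$ may not be tight.
\item Can counting also help with the boundable machines of \cite{BFS22} when no suitable tuple of bounded languages is supplied?
\end{itemize}

\begin{thebibliography}{GGLR87}

\bibitem[AJ96]{AJ96} P.~A. Abdulla and B.~Jonsson. Verifying programs with unreliable channels. \emph{Inf. Comput.} 127(2):91--101, 1996.

\bibitem[BCG+26]{BCG26} C.~Bizi\`ere, W.~Czerwi\'nski, R.~Guttenberg, J.~Leroux, V.~Michielini, \L.~Orlikowski, A.~Puch and H.~Sinclair-Banks. Reachability in VASS extended with integer counters. In \emph{LICS 2026}. arXiv:2603.05221.

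\bibitem[BFS22]{BFS22} B.~Bollig, A.~Finkel and A.~Suresh. Bounded reachability problems are decidable in FIFO machines. \emph{Log. Methods Comput. Sci.} 18(1):19:1--19:32, 2022. arXiv:2105.06723. Conference version in \emph{CONCUR 2020}.

\bibitem[BFS24]{BFS24} B.~Bollig, A.~Finkel and A.~Suresh. Branch-well-structured transition systems and extensions. \emph{Log. Methods Comput. Sci.} 20(2), article 12, 2024.

\bibitem[BZ83]{BZ83} D.~Brand and P.~Zafiropulo. On communicating finite-state machines. \emph{J. ACM} 30(2):323--342, 1983.

\bibitem[CF87]{CF87} A.~Choquet and A.~Finkel. Simulation of linear FIFO nets by Petri nets having a structured set of terminal markings. In \emph{8th European Workshop on Application and Theory of Petri Nets}, 1987.

\bibitem[CF05]{CF05} G.~C\'ec\'e and A.~Finkel. Verification of programs with half-duplex communication. \emph{Inf. Comput.} 202(2):166--190, 2005.

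\bibitem[EGM12]{EGM12} J.~Esparza, P.~Ganty and R.~Majumdar. A perfect model for bounded verification. In \emph{LICS 2012}.

\bibitem[FP20]{FP20} A.~Finkel and M.~Praveen. Verification of flat FIFO machines. \emph{Log. Methods Comput. Sci.} 16(4):4:1--4:29, 2020.

\bibitem[GGLR87]{GGLR87} M.~G. Gouda, E.~M. Gurari, T.-H. Lai and L.~E. Rosier. On deadlock detection in systems of communicating finite state machines. \emph{Comput. Artif. Intell.} 6(3):209--228, 1987.

\bibitem[GKM07]{GKM07} B.~Genest, D.~Kuske and A.~Muscholl. On communicating automata with bounded channels. \emph{Fundam. Inform.} 80:147--167, 2007.

\bibitem[GS64]{GS64} S.~Ginsburg and E.~H. Spanier. Bounded ALGOL-like languages. \emph{Trans. Amer. Math. Soc.} 113:333--368, 1964.

\bibitem[HKZ17]{HKZ17} M.~Huschenbett, D.~Kuske and G.~Zetzsche. The monoid of queue actions. \emph{Semigroup Forum} 95:475--508, 2017.

\bibitem[HMW10]{HMW10} P.~Habermehl, R.~Meyer and H.~Wimmel. The downward-closure of Petri net languages. In \emph{ICALP 2010}, LNCS 6199, 466--477.

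\bibitem[JJ93]{JJ93} T.~J\'eron and C.~Jard. Testing for unboundedness of FIFO channels. \emph{Theor. Comput. Sci.} 113(1):93--117, 1993.

\bibitem[Kos82]{Kos82} S.~R. Kosaraju. Decidability of reachability in vector addition systems. In \emph{STOC 1982}, 267--281.

\bibitem[May84]{May84} E.~W. Mayr. An algorithm for the general Petri net reachability problem. \emph{SIAM J. Comput.} 13(3):441--460, 1984.

\bibitem[MF85]{MF85} G.~Memmi and A.~Finkel. An introduction to FIFO nets---monogeneous nets: a subclass of FIFO nets. \emph{Theor. Comput. Sci.} 35:191--214, 1985.

\bibitem[Pos46]{Pos46} E.~L. Post. A variant of a recursively unsolvable problem. \emph{Bull. Amer. Math. Soc.} 52:264--268, 1946.

\end{thebibliography}

\end{document}
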